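\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\rar}{\rightarrow}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathrm{HH}}
\newcommand{\HT}{\mathrm{HT}}
\newcommand{\coh}{\mathrm{H}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\odd}{\mathrm{odd}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\ctr}{\mathbin{\lrcorner}}
\newcommand{\spair}[2]{\langle #1,#2\rangle}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}

\title{The Mukai pairing, Hochschild homology and Hodge numbers.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A derived equivalence of smooth complex projective varieties preserves the
Hochschild structure: Hochschild cohomology, its action on Hochschild
homology, the Mukai pairing and the rational structure. Kontsevich's
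conjecture says that it also preserves the Hodge numbers. We show that the
Hochschild structure does not determine the Hodge numbers, even when the
canonical bundle is trivial. There are such sixfolds with isomorphic
Hochschild structures and different $h^{1,1}$, and such sevenfolds with
different $h^{0,3}$. The isomorphisms are induced by algebraic cycles.
Dimension six is the lowest possible. We then find, modulo Chern numbers and
in every dimension, all the linear combinations of Hodge numbers that the
Hochschild structure determines. They are exactly the invariants found by
Popa--Schnell, Antieau and Abuaf, together with $h^{0,0}$ and the dimensions
of the Hochschild homology groups.
\end{abstract}

\section*{Introduction.}

In this note a variety is smooth, projective and connected over $\CC$. The
Hochschild homology $\HH_\bullet(X)$ of a variety $X$ is a module over
$\HH^\bullet(X)$ and carries the Mukai pairing [7]. By the work of Ramadoss
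[16], the categorical and geometric constructions of this pairing agree up to
signs, and the constructions of integral transforms on $\HH_\bullet$ agree.
All of this structure is preserved by derived equivalences, and all of it can
be computed on Hodge cohomology.

A conjecture attributed to Kontsevich, and strengthened by Orlov [14],
predicts that derived equivalent varieties have the same Hodge numbers.
Hochschild homology gives the invariance of the sums
$$\dim \HH_k(X)=\sum_{p-q=k}h^{p,q}(X)\text{ .}$$
Popa and Schnell [15] proved that $h^{0,1}$ is invariant. Antieau [4] proved
that the signature is invariant, and settled the conjecture for fourfolds.
Abuaf refined this in [2] to the signatures
$$s_k(X)=\sum_{p-q=k}(-1)^q\,h^{p,q}(X)\text{ ,}$$
and reduced the conjecture for sixfolds with trivial canonical bundle to the
invariance of $h^{3,0}$ and $h^{2,1}$. In [3] he proved that $h^{0,2}$ is
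invariant and gave a cohomological proof for $h^{0,1}$. The method there
combines the action of $\HH^\bullet$ with the Hodge--Riemann relations, and
[3] proposes it as an approach to $h^{0,3}$ and to Hodge numbers of higher
degree.

Our purpose is to determine how far such arguments can go. Put
$$\coh(X)=\coh^\bullet(X,\QQ)\text{ ,}\qquad
\HT^j(X)=\bigoplus_{p+q=j}\coh^q(X,\wedge^pT_X)\text{ .}$$
The algebra $\HT^\bullet(X)$ acts on $\coh(X)\otimes\CC$ by contraction. This
is the geometric form of the action of $\HH^\bullet(X)$ on $\HH_\bullet(X)$.

\medskip
\noindent\textbf{Definition.} Let $X$ and $Y$ be varieties of the same
dimension. A \emph{Hochschild equivalence} from $X$ to $Y$ is a pair $(F,f)$
with the following properties.

\smallskip
\noindent a. $F:\coh(X)\rar\coh(Y)$ is an isomorphism that preserves the Mukai
pairing and is induced by a rational algebraic cycle, of mixed dimension, on
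$X\times Y$.

\smallskip
\noindent b. $f:\HT^\bullet(X)\rar\HT^\bullet(Y)$ is an isomorphism of
Gerstenhaber algebras.

\smallskip
\noindent c. $F(\xi\ctr x)=f(\xi)\ctr F(x)$ for all $\xi$ and $x$.
\medskip

In (a), the condition on the cycle says that a nonzero multiple of $F$ is the
integral transform of a perfect complex on $X\times Y$. Every derived
equivalence gives a Hochschild equivalence.

\subsection*{The Hochschild structure does not determine the Hodge numbers.}

Our main result is the following.

\begin{thm}
(i) There are Hochschild equivalent sixfolds $X$, $Y$ with trivial canonical
bundles such that
$$h^{1,1}(X)=22,\quad h^{1,1}(Y)=14,\qquad h^{2,1}(X)=21,\quad
h^{2,1}(Y)=13\text{ .}$$
(ii) There are Hochschild equivalent sevenfolds $X$, $Y$ with trivial
canonical bundles such that
$$h^{0,3}(X)=2,\qquad h^{0,3}(Y)=0\text{ .}$$
All Chern numbers of these four varieties vanish.
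\end{thm}

The varieties are free quotients by $(\ZZ/2)^3$ of a product of two K3
surfaces with two or three elliptic curves. Part (i) shows that the step left
open in [2] for sixfolds cannot be made with the Hochschild structure alone.
Part (ii) shows the same for the extension of [3] to degree three, and hence
for Abuaf's conjecture [1] that the algebra $\coh^\bullet(X,\mathcal O_X)$ is
a derived invariant.

Theorem 1 does not decide Kontsevich's conjecture. We do not claim, or expect,
that the varieties in it are derived equivalent. It shows that a proof of the
conjecture must use more about an equivalence than (a), (b) and (c).

Some weaker data were already known to be insufficient. Konovalov
[9, Example 8.14] gives two fivefolds with the same localizing motive and
different $h^{1,1}$; compare also the example in [2]. In Theorem 1 the Mukai
pairing, the Hochschild cohomology ring and its action are all preserved as
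well.

\subsection*{What the Hochschild structure does determine.}

The two pairs in Theorem 1 account for every failure among varieties with
equal Chern numbers.

\begin{thm}
Let $\lambda$ be a $\QQ$-linear combination of the Hodge numbers of
$n$-dimensional varieties. The following are equivalent.

\smallskip
\noindent (i) $\lambda(X)=\lambda(Y)$ whenever $X$ and $Y$ are Hochschild
equivalent and have the same Chern numbers.

\smallskip
\noindent (ii) Modulo the symmetries $h^{p,q}=h^{q,p}=h^{n-p,n-q}$, $\lambda$
is a linear combination of
$$\dim\HH_k\text{ ,}\quad s_k\text{ ,}\quad h^{0,0}\text{ ,}\quad
h^{0,1}\text{ ,}\quad h^{0,2}$$
and the Chern numbers $\chi(\Omega^p)$.
\end{thm}

Thus, modulo Chern numbers, the list of invariants in [2], [3], [4] and [15]
is complete for the Hochschild structure. The length of this list grows
linearly with $n$, whereas there are about $n^2/4$ independent Hodge numbers.
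Theorem 1 is also sharp in the following two senses.

\begin{thm}
Consider only varieties with trivial canonical bundle.

\smallskip
\noindent (i) Hochschild equivalence preserves all Hodge numbers in dimension
$n$ if and only if $n\le5$.

\smallskip
\noindent (ii) Hochschild equivalence preserves $h^{p,q}$ in all dimensions if
and only if $pq=0$ and $p+q\le2$.
\end{thm}

The positive statements in Theorems 2 and 3 rest on the arguments of Antieau
and Abuaf. We include proofs because we need them for Hochschild equivalences.
What is new is Theorem 1 and the converse statements that follow from it. The
passage from Theorem 1 to Theorem 2 follows the method of Kotschick and
Schreieder [10].

\subsection*{Layout of this note.}

Section 1.1 collects standard facts. Section 1.2 proves that the known
invariants are preserved by Hochschild equivalences. Section 2.1 describes a
K3 surface with two involutions, and Section 2.2 gives a way to construct
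Hochschild equivalences. Theorems 1, 2 and 3 are proven in Sections 2.3, 2.4
and 2.5. Section 2.5 ends with a variant of Theorem 1(ii) that has no
holomorphic $1$-forms.

\section{The Hochschild structure of a variety.}

\subsection{Recollections.}

Let $X$ have dimension $n$. We identify $\coh(X)\otimes\CC$ with
$\bigoplus\coh^q(X,\Omega_X^p)$, suppressing the usual powers of $2\pi i$. Put
$$\coh_k(X)=\bigoplus_{p-q=k}\coh^q(X,\Omega_X^p)\text{ .}$$
Contraction with $\HT^j$ maps $\coh_k$ to $\coh_{k-j}$. A map induced by an
algebraic cycle preserves each $\coh_k$. Let $\tau$ be the ring automorphism
that acts by $i^d$ on $\coh^d(X,\CC)$, and put
$$\spair{x}{y}=\int_X\tau(x)\,y\,e^{c_1(X)/2}\text{ ,}\qquad
B(x,y)=\int_X\tau(x)\,y\text{ .}$$

\emph{Fact 1:} The Hochschild--Kostant--Rosenberg maps, twisted by
$\sqrt{\mathrm{td}}$, identify $\HH^\bullet(X)$ with $\HT^\bullet(X)$ as a
Gerstenhaber algebra and $\HH_k(X)$ with $\coh_k(X)$. The module structure
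becomes contraction (see [6]).

\medskip
\emph{Fact 2:} Under these identifications, the Mukai pairing becomes
$\spair{\ }{\ }$, up to a universal constant on each $\coh_k$. The integral
transform with kernel $\Phi$ becomes the correspondence
$\mathrm{ch}(\Phi)\sqrt{\mathrm{td}(X\times Y)}$. Equivalences preserve the
pairing and the module structure (see [7], [12], [16]).

\medskip
\emph{Fact 3:} The K\"unneth isomorphisms for $\coh$ and $\HT^\bullet$ are
compatible with the product, the bracket, contraction and the pairing, with
the usual signs. Hence the tensor product of two Hochschild equivalences is a
Hochschild equivalence.

\medskip
\emph{Fact 4:} If $\Omega$ is a nowhere vanishing holomorphic $n$-form, then
$\xi\mapsto\xi\ctr\Omega$ is an isomorphism $\HT^j(X)\rar\coh_{n-j}(X)$. In
this case the bracket on $\HT^\bullet(X)$ is zero, by the Tian--Todorov lemma
(see [5]).

\medskip
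We also need a version of the definition with group actions. Let finite groups
$\Gamma$ and $\Gamma'$ act on varieties $Z$ and $Z'$. A Hochschild equivalence
from $(Z,\Gamma)$ to $(Z',\Gamma')$ is a pair of isomorphisms
$$F:\coh(Z)^\Gamma\rar\coh(Z')^{\Gamma'}\text{ ,}\qquad
f:\HT^\bullet(Z)^\Gamma\rar\HT^\bullet(Z')^{\Gamma'}$$
satisfying (a), (b) and (c), where $F$ is now the restriction of a map induced
by an algebraic cycle on $Z\times Z'$. Fact 3 holds for these as well.

\medskip
\emph{Fact 5:} Suppose that $\Gamma$ and $\Gamma'$ act freely and have the
same order. Then a Hochschild equivalence from $(Z,\Gamma)$ to $(Z',\Gamma')$
gives one from $Z/\Gamma$ to $Z'/\Gamma'$. Indeed, pullback identifies $\coh$
and $\HT^\bullet$ of a quotient with the invariants, and it multiplies the
pairing by the order of the group. Pullback and pushforward are both induced
by algebraic cycles.

\subsection{Invariants of Hochschild equivalences.}

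We first record how contraction interacts with $B$.

\begin{prop}
For $\xi\in\HT^j(X)$ and homogeneous $x$,
$$B(\xi\ctr x,y)=\kappa\,B(x,\xi\ctr y)\text{ ,}$$
where $\kappa\neq0$ depends only on $j$ and on the parity of $x$. If $j=2$,
then $\kappa=-1$.
\end{prop}

\begin{proof}
Use Dolbeault representatives. Locally, contraction with $\xi$ is a linear
combination, with function coefficients, of products of $j$ anticommuting
operators. Each of these operators $\theta$ is either $d\bar z_l\wedge$ or the
interior product with $\partial/\partial z_l$. Let $u$ and $y$ be forms with
$\deg(\theta u)+\deg y=2n$. In the first case $\tau\theta=i\theta\tau$ and
$\theta u\wedge y=(-1)^{\deg u}u\wedge\theta y$. In the second case both signs
are reversed. So in both cases
$$\tau(\theta u)\wedge y=i(-1)^{\deg u}\,\tau(u)\wedge\theta y\text{ .}$$
Apply this $j$ times, and restore the order of the operators. The resulting
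constant depends only on $j$ and the parity of $x$. For $j=2$ it is
$-i^2(-1)^{2\deg x+1}=-1$.
\end{proof}

Fix an ample line bundle on $X$, with class $h$. Let $L$ be multiplication by
$h$, and let $(L,\Theta,\Lambda)$ be the Lefschetz $\mathfrak{sl}_2$-triple, so
that $\Theta=d-n$ on $\coh^d$. These operators are real and preserve each
$\coh_k$. The operators $L$ and $\Theta$ are skew for $B$. Since they determine
$\Lambda$, it is skew as well. Put
$$J=i(L-\Lambda)\text{ ,}\qquad w=\exp(-i\pi J/2)\text{ ,}\qquad
\epsilon_k=(-1)^{k(k-1)/2}\text{ .}$$
Then $w$ is a real isometry of $B$, and $J$ is conjugate to $\Theta$ under
$\mathrm{SL}_2(\CC)$.

\begin{prop}
The form $(x,y)=\epsilon_kB(x,w\bar y)$ on $\coh_k(X)$ is Hermitian and
positive definite.
\end{prop}

\begin{proof}
Let $x\in\coh_k$ be primitive of type $(p,q)$. Put $d=p+q$, $m=n-d$ and
$x_j=L^jx/j!$. Then $wx_j=(-1)^jx_{m-j}$, so
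$$B(x_j,w\bar x_j)=\frac{i^d}{j!\,(m-j)!}\int_Xh^m\,x\,\bar x\text{ .}$$
By the Hodge--Riemann relations, for $x\neq 0$ this is real of sign
$(-1)^{q+d(d-1)/2}=\epsilon_k$. Distinct summands in the Lefschetz
decomposition of $\coh_k$ are orthogonal.
\end{proof}

The next proposition is due, for derived equivalences, to the authors cited in
the introduction. Step 2 of its proof follows [4] and [2]. Step 3 is the
argument of [3], rewritten in terms of $J$.

\begin{prop}
Hochschild equivalent varieties have the same $\dim\HH_k$, $s_k$, $h^{0,1}$
and $h^{0,2}$.
\end{prop}

\begin{proof}
Let $(F,f)$ be a Hochschild equivalence from $X$ to $Y$. The claim on
$\dim\HH_k$ is clear.

\medskip
\emph{Step 1: $F$ preserves $B$.} Since $\int_X\tau(u)=(-1)^n\int_Xu$, we have
$$\spair{y}{x}=(-1)^n\spair{x}{e^{-c_1}y}\text{ .}$$
The pairing is nondegenerate, so the isometry $F$ intertwines the unipotent
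operators $e^{-c_1}$. It therefore intertwines the operators $c_1$. Hence it
preserves $B(x,y)=\spair{x}{e^{-c_1/2}y}$.

\medskip
\emph{Step 2: the numbers $s_k$.} If $n-k$ is odd, then $s_k=0$ because
$h^{p,q}=h^{n-q,n-p}$. If $n-k$ is even, then $w$ is a unitary involution of
$\coh_k$, and $B(x,\bar y)=\epsilon_k(x,wy)$. So $B(x,\bar y)$ is a Hermitian
form on $\coh_k$ of signature
$$\epsilon_k\,\tr(w|\coh_k)=\epsilon_k\,\tr(i^{-\Theta}|\coh_k)
=\epsilon_k\,i^{\,n-k}s_k\text{ .}$$
By Step 1, the real map $F$ preserves this form.

\medskip
\emph{Step 3: the number $h^{0,2}$.} Let $\mathcal E$ be the image of
$\HT^2(X)$ in $\mathrm{End}(\coh(X)\otimes\CC)$. It is graded by $\ad\,\Theta$,
with weights $2,0,-2$. The part of weight $2$ consists of the multiplications
by classes in $\coh^{0,2}(X)$. Tensoring with our line bundle is an
equivalence, so $e^{\ad L}$ preserves $\mathcal E$. Hence so does $\ad L$.

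It follows that $M=\sum_j(\ad\Lambda)^j\mathcal E$ is an
$\mathfrak{sl}_2$-module, with weights in $\{2,0,-2\}$, whose part of weight
$2$ has dimension $h^{0,2}(X)$. Write $M=M_2\oplus M_0\oplus M_{-2}$ for the
eigenspaces of $\ad J$. Then $\dim M_2=h^{0,2}(X)$.

Every $D\in M$ maps $\coh_k$ to $\coh_{k-2}$, and is skew for $B$ by
Proposition 1. Since $\epsilon_{k-2}=-\epsilon_k$, the adjoint of $D$ for the
inner products of Proposition 2 is $D^*=w^{-1}\bar Dw$. If $D\in M_j$, then
$[J,\bar D]=-j\bar D$, and therefore $D^*=(-1)^{j/2}\bar D$. Write
$\|D\|^2=\tr(DD^*)$. For $D=D_2+D_0+D_{-2}$ with $D_j\in M_j$, we obtain
\begin{align}
\tr(D\bar D)&=\|D_0\|^2-\|D_2\|^2-\|D_{-2}\|^2\text{ ,}\label{one}\\
\tr(J[D,\bar D])=\tr([J,D]\bar D)&=2\|D_{-2}\|^2-2\|D_2\|^2\text{ .}\label{two}
\end{align}

Now let $\beta\in\coh^{0,2}(Y)$ and $D=F^{-1}\circ(\beta\,\cup)\circ F$. By
(c), $D\in\mathcal E$. Since $F$ is real, $D$ and $\bar D$ are commuting
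nilpotent operators. So the left sides of \eqref{one} and \eqref{two} vanish.
If $D_2=0$, then $D_{-2}=0$ by \eqref{two} and $D_0=0$ by \eqref{one}, so that
$\beta=0$. Thus $\beta\mapsto D_2$ is injective, and
$h^{0,2}(Y)\le h^{0,2}(X)$. The same argument applied to $(F^{-1},f^{-1})$
gives the reverse inequality.

\medskip
\emph{Step 4: the number $h^{0,1}$.} Let $E$ be an elliptic curve. Apply
Step 3 to $X\times E$ and $Y\times E$, and use
$h^{0,2}(X\times E)=h^{0,2}(X)+h^{0,1}(X)$.
\end{proof}

\section{Hochschild equivalences that change the Hodge numbers.}

\subsection{A K3 surface with two involutions.}

Choose $u,v\in\coh^0(\PP^1,\mathcal O(4))$ such that $uv(u-v)$ has twelve
distinct zeros. Let $\pi:S\rar\PP^1$ be the elliptic K3 surface with
Weierstrass equation
$$y^2=x(x-u)(x-v)\text{ .}$$
Its singular fibres are twelve fibres of type $\mathrm I_2$. Let $\sigma$ be
fibrewise inversion, and let $g$ be translation by the $2$-torsion section
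$(0,0)$. These involutions commute. Such translations were studied by van
Geemen and Sarti [8]. Write $\coh(S)=U\oplus V$, where $\sigma=1$ on $U$ and
$\sigma=-1$ on $V$. Let $U^\pm$ be the eigenspaces of $g$ on $U$.

\begin{prop}
The space $U$ consists of algebraic classes, $V\otimes\CC$ contains the
holomorphic $2$-form, and $g$ acts trivially on $V$. In degrees $0,2,4$ the
space $U^+$ has dimensions $1,6,1$, and $U^-$ has dimensions $0,8,0$. In
particular, $g$ has trace zero on $U$.
\end{prop}

\begin{proof}
The involution $\sigma$ negates the holomorphic $2$-form. So $U$ consists of
Hodge classes, which are algebraic by the Lefschetz theorem.

Inversion preserves every component of every fibre, and acts by $-1$ on
$\coh^1$ of every fibre. It therefore acts by $+1$ on $R^0\pi_*\QQ$ and
$R^2\pi_*\QQ$, and by $-1$ on $R^1\pi_*\QQ$. Taking anti-invariants in the
Leray spectral sequence gives
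$$V=\coh^1(\PP^1,R^1\pi_*\QQ)\text{ ,}$$
and shows that this sheaf has no other cohomology. Its Euler characteristic is
$2(2-12)+12=-8$. Hence $\dim V=8$ and $\dim U=16$.

A translation acts trivially on $\coh^1$ of every fibre, so $g$ acts trivially
on $V$. In particular $g$ is a symplectic involution, and so it has exactly
eight fixed points [13]. By the Lefschetz formula its trace on $\coh(S)$ is
$8$. Its trace on $U$ is then zero, and $\dim U^+=\dim U^-=8$. Finally, $g$
acts trivially on $\coh^0$ and $\coh^4$.
\end{proof}

\subsection{Constructing Hochschild equivalences.}

The next proposition is the source of our examples. Under its hypotheses, the
Hochschild structure sees the even cohomology only as a symplectic vector
space, and forgets its grading.

\begin{prop}
Let $Z$ be a variety of odd dimension $n$ with a nowhere vanishing holomorphic
$n$-form $\Omega$. Let $\Gamma$ and $\Gamma'$ be finite groups of
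automorphisms of $Z$ that fix $\Omega$. Suppose that
$$\coh^{\odd}(Z)^\Gamma=\coh^{\odd}(Z)^{\Gamma'}\text{ ,}$$
and that $\coh^{\ev}(Z)^\Gamma$ and $\coh^{\ev}(Z)^{\Gamma'}$ consist of
algebraic classes. The Mukai pairing is a rational symplectic form on each of
the last two spaces. For every symplectic isomorphism
$$\varphi:\coh^{\ev}(Z)^\Gamma\rar\coh^{\ev}(Z)^{\Gamma'}\text{ ,}$$
there is a Hochschild equivalence $(F,f)$ from $(Z,\Gamma)$ to $(Z,\Gamma')$
such that $F$ equals $\varphi$ on even classes and the identity on odd
classes.
\end{prop}

\begin{proof}
\emph{Step 1: condition (a).} As $c_1(Z)=0$, the Mukai pairing equals $B$. On
even classes it is $\sum_j(-1)^j\int_Zx_{2j}\,y_{2n-2j}$. This is rational, and
skew because $n$ is odd. It is nondegenerate on the invariants of a finite
group. Even and odd classes are orthogonal, so $F$ is an isometry.

Let $(u_l)$ be a basis of $\coh^{\ev}(Z)^\Gamma$, and let $(u^l)$ be the dual
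basis of the same space for the Poincar\'e pairing. The algebraic class
$$[\Delta_Z]+\sum_lu^l\boxtimes(\varphi(u_l)-u_l)$$
induces $F$ on $\coh(Z)^\Gamma$.

\medskip
\emph{Step 2: condition (c).} Algebraic classes lie in $\coh_0$. So for either
group, the invariant part of $\coh_k$ vanishes when $k$ is even and nonzero.
By Fact 4, the invariant part of $\HT^j$ vanishes when $j$ is odd and
$j\neq n$. Also by Fact 4, the equation
\begin{equation}\label{deff}
f(\xi)\ctr\Omega=F(\xi\ctr\Omega)
\end{equation}
defines a graded linear isomorphism
$f:\HT^\bullet(Z)^\Gamma\rar\HT^\bullet(Z)^{\Gamma'}$. It is the identity in
even degrees.

Let $\xi\in\HT^j$ and $x\in\coh_k$ be nonzero and $\Gamma$-invariant. We prove
that $F(\xi\ctr x)=f(\xi)\ctr F(x)$ in each of the four possible cases.

\smallskip
$\bullet$ If $j$ is even and $k$ is odd, then $f(\xi)=\xi$, and $F$ fixes both
$x$ and $\xi\ctr x$.

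\smallskip
$\bullet$ If $j-k$ is even and nonzero, then both sides lie in
$\coh_{k-j}^{\Gamma'}=0$.

\smallskip
$\bullet$ If $j=k$, then $j=0$ or $j=n$. In the first case $\xi$ is a scalar.
In the second case $x$ is a multiple of $\Omega$, and \eqref{deff} applies.

\smallskip
$\bullet$ If $j$ is odd and $k$ is even, then $j=n$ and $k=0$. Both sides lie
in the line $\coh_{-n}$, on which $F$ is the identity and $B(-,\Omega)$ is
injective. By Proposition 1 and \eqref{deff},
\begin{align*}
B(f(\xi)\ctr F(x),\Omega)&=\kappa\,B(\varphi(x),\varphi(\xi\ctr\Omega))\\
&=\kappa\,B(x,\xi\ctr\Omega)=B(\xi\ctr x,\Omega)\text{ .}
\end{align*}

\emph{Step 3: condition (b).} By (c) and $F(\Omega)=\Omega$, the classes
$f(\xi\eta)$ and $f(\xi)f(\eta)$ have the same contraction with $\Omega$. So
$f$ is multiplicative. The brackets on both sides vanish by Fact 4.
\end{proof}

\subsection{Proof of Theorem 1.}

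Let $E$ be an elliptic curve, and let $t_1,t_2$ be the translations by a basis
of its $2$-torsion. They commute with $-1$, and act trivially on $\coh(E)$ and
$\HT^\bullet(E)$. As in the classical construction of bielliptic surfaces, we
use them to make group actions free.

\begin{proof}[Proof of (i)]
\emph{Step 1.} Let $Z=S\times S\times E$, and let $N$ be generated by
$(\sigma,1,-1)$ and $(1,\sigma,-1)$. Then
$$\coh(Z)^N=\bigl(U\otimes U\otimes\coh^{\ev}(E)\bigr)\oplus
\bigl(V\otimes V\otimes\coh^1(E)\bigr)\text{ .}$$
Let $\Gamma$ be generated by $N$ and $(g,1,1)$. Let $\Gamma'$ be generated by
$N$ and $(g,g,1)$. By Proposition 4, both groups fix the second summand
pointwise. In particular they fix the holomorphic $5$-form. Their even
invariants are algebraic, and are given by
\begin{align*}
\coh^{\ev}(Z)^\Gamma&=U^+\otimes U\otimes\coh^{\ev}(E)\text{ ,}\\
\coh^{\ev}(Z)^{\Gamma'}&=\bigl((U^+\otimes U^+)\oplus(U^-\otimes U^-)\bigr)
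\otimes\coh^{\ev}(E)\text{ .}
\end{align*}
Both spaces have dimension $256$, so they are isomorphic as symplectic spaces.
By Proposition 5, $(Z,\Gamma)$ and $(Z,\Gamma')$ are Hochschild equivalent.

\medskip
\emph{Step 2.} Let $X$ be the quotient of $S\times S\times E\times E$ by the
group generated by the commuting involutions
$$(\sigma,1,-1,t_1)\text{ ,}\qquad(1,\sigma,-1,t_2)\text{ ,}\qquad
(g,1,t_1,1)\text{ .}$$
Define $Y$ in the same way, with $(g,g,t_1,1)$ as the third generator. Both
groups have order $8$. The third generator acts freely on the third factor.
Every other nontrivial element acts freely on the fourth factor. Both groups
fix the holomorphic $6$-form. So $X$ and $Y$ are smooth projective sixfolds
with trivial canonical bundles.

Translations do not affect the invariants in $\coh$ and $\HT^\bullet$. So
these are the invariants of $(Z,\Gamma)$ and $(Z,\Gamma')$, tensored with
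$\coh(E)$ and $\HT^\bullet(E)$. By Step 1 and Facts 3 and 5, $X$ and $Y$ are
Hochschild equivalent. Their Chern numbers vanish, since their common \'etale
cover has an elliptic factor.

\medskip
\emph{Step 3.} Let $t$ record half the cohomological degree. The Poincar\'e
polynomials of the two spaces in Step 1 are
\begin{align*}
(1+6t+t^2)(1+14t+t^2)(1+t)&=1+21t+106t^2+106t^3+21t^4+t^5\text{ ,}\\
\bigl((1+6t+t^2)^2+64t^2\bigr)(1+t)&=1+13t+114t^2+114t^3+13t^4+t^5\text{ .}
\end{align*}
The odd invariants lie in degree $5$. The K\"unneth formula now gives the
stated values of $h^{1,1}$ and $h^{2,1}$. More precisely,
\begin{equation}\label{diff}
\sum_{p,q}\bigl(h^{p,q}(X)-h^{p,q}(Y)\bigr)x^py^q
=8\,xy\,(1+xy)(1-xy)^2(1+x)(1+y)\text{ .}
\end{equation}
\end{proof}

\begin{proof}[Proof of (ii)]
\emph{Step 1.} Now let $Z=S\times E$, let $\nu=(\sigma,-1)$, and let
$\iota=(1,-1)$. Write $g$ also for $(g,1)$. We have
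$$\coh(Z)^\nu=\bigl(U\otimes\coh^{\ev}(E)\bigr)\oplus
\bigl(V\otimes\coh^1(E)\bigr)\text{ .}$$
On the odd summand, $g=1$ and $\iota=-1$. On the even summand, $\iota=1$, and
the two eigenspaces of $g$ are orthogonal symplectic subspaces of dimension
$16$.

Choose a symplectic automorphism $\varphi$ of the even summand that exchanges
these eigenspaces. Apply Proposition 5 with $\Gamma=\Gamma'=\langle\nu\rangle$
to obtain $(F,f)$. Checking on the two summands separately, we find
\begin{equation}\label{sign}
F\circ g=-(g\iota)\circ F\text{ .}
\end{equation}
The algebra $\HT^\bullet(Z)^\nu$ acts faithfully on $\coh(Z)^\nu\otimes\CC$.
Under this action, $f$ is conjugation by $F$, and an automorphism of $Z$ acts
by conjugation. The sign in \eqref{sign} disappears on conjugating, so
$f\circ g=(g\iota)\circ f$.

\medskip
\emph{Step 2.} The sign also disappears in the tensor square. Thus both
$F\otimes F$ and $f\otimes f$ intertwine $(g,g)$ with $(g\iota,g\iota)$. They
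restrict to a Hochschild equivalence from $(Z\times Z,G)$ to $(Z\times Z,G')$,
where
$$G=\langle(\nu,1),(1,\nu),(g,g)\rangle\text{ ,}\qquad
G'=\langle(\nu,1),(1,\nu),(g\iota,g\iota)\rangle\text{ .}$$
Let $\Omega_1$ and $\Omega_2$ be the holomorphic $3$-forms of the two factors.
The holomorphic forms fixed by $(\nu,1)$ and $(1,\nu)$ are spanned by $1$,
$\Omega_1$, $\Omega_2$ and $\Omega_1\Omega_2$. All four are fixed by $G$. The
group $G'$ fixes $1$ and $\Omega_1\Omega_2$, while $(g\iota,g\iota)$ negates
$\Omega_1$ and $\Omega_2$.

\medskip
\emph{Step 3.} Let $X$ and $Y$ be the quotients of
$S\times E\times S\times E\times E$ by the groups generated by the commuting
involutions
$$(\sigma,-1,1,t_1,1)\text{ ,}\qquad(1,1,\sigma,-1,t_1)\text{ ,}\qquad
(g,\pm1,g,\pm1,t_2)\text{ ,}$$
with the upper signs for $X$ and the lower signs for $Y$. The first generator
acts freely on the fourth factor. Every other nontrivial element acts freely
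on the fifth. As in part (i), $X$ and $Y$ are Hochschild equivalent, and have
trivial canonical bundles and vanishing Chern numbers. By Step 2,
\begin{equation}\label{forms}
\begin{split}
\sum_qh^{0,q}(X)\,y^q&=(1+2y^3+y^6)(1+y)\text{ ,}\\
\sum_qh^{0,q}(Y)\,y^q&=(1+y^6)(1+y)\text{ .}
\end{split}
\end{equation}
This proves Theorem 1.
\end{proof}

\subsection{Proof of Theorem 2.}

For a variety $X$ of dimension $n$, put $P_X=\sum h^{p,q}(X)\,x^py^qz^n$. Let
$\mathcal H_n$ be the $\QQ$-vector space of polynomials
$\sum_{0\le p,q\le n}h^{p,q}x^py^qz^n$ with $h^{p,q}=h^{q,p}=h^{n-p,n-q}$.
Kotschick and Schreieder [10] showed that $\mathcal H=\bigoplus\mathcal H_n$
is the polynomial ring $\QQ[a,b,c]$, where
$$a=(1+xy)z\text{ ,}\qquad b=(x+y)z\text{ ,}\qquad c=xyz^2\text{ .}$$
It is generated by $P_{\PP^1}=a$, $P_E=a+b$ and $P_{\PP^2}=a^2-c$.

\begin{proof}
That (ii) implies (i) follows from Proposition 3 and the
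Hirzebruch--Riemann--Roch theorem. For the converse, let
$I_n\subset\mathcal H_n$ be the common kernel of the functionals listed in
(ii), and put $I=\bigoplus I_n$. We must show that a functional $\lambda$
satisfying (i) vanishes on $I_n$.

\medskip
\emph{Step 1: computation of $I$.} The functionals in (ii) are the
coefficients of four ring homomorphisms out of $\mathcal H$.
$$\begin{array}{llll}
\text{functionals}&\text{substitution}&\text{images of }a,b,c&\text{kernel}\\[3pt]
\dim\HH_k&y=1/x&2z,\ (x+1/x)z,\ z^2&(a^2-4c)\\
s_k&y=-1/x&0,\ (x-1/x)z,\ -z^2&(a)\\
\chi(\Omega^p)&y=-1&(1-x)z,\ (x-1)z,\ -xz^2&(a+b)\\
h^{0,0},h^{0,1},h^{0,2}&x=0,\ y^3=0&z,\ yz,\ 0&(c,b^3)
\end{array}$$
In each of the first three rows, the image is a domain of transcendence degree
two. So the kernel is a principal prime ideal, and it is generated by the
irreducible polynomial shown. The last kernel is clear.

The first three kernels intersect in the ideal generated by
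$$\delta=a(a+b)(a^2-4c)\text{ .}$$
The fourth homomorphism sends $\delta$ to $z^4(1+y)$, which is not a zero
divisor in $\QQ[y,z]/(y^3)$. Hence
$$I=(\delta c,\ \delta b^3)\text{ .}$$

\emph{Step 2: realization of the generators.} Since $a^2-4c=(1-xy)^2z^2$,
equation \eqref{diff} says that $P_X-P_Y=8\,\delta c$ for the pair in
Theorem 1(i).

For the pair in Theorem 1(ii), $P_X-P_Y$ lies in $I_7$, by Proposition 3 and
the vanishing of the Chern numbers. So it is a linear combination of
$\delta b^3$, $\delta ca$ and $\delta cb$. By \eqref{forms} it does not vanish
at $x=0$. The coefficient of $\delta b^3$ is therefore nonzero. It follows
that the two differences generate the ideal $I$.

\medskip
\emph{Step 3.} By Step 2, $I_n$ is spanned by differences
$P_{X\times W}-P_{Y\times W}$, where $(X,Y)$ is one of the two pairs in
Theorem 1 and $W$ is a product of copies of $\PP^1$, $E$ and $\PP^2$. By
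Fact 3, $X\times W$ and $Y\times W$ are Hochschild equivalent. Their Chern
numbers vanish. So $\lambda$ vanishes on $I_n$, as was required.
\end{proof}

\subsection{Trivial canonical bundle: proof of Theorem 3.}

\begin{proof}
(i) Let $X$ and $Y$ be Hochschild equivalent, of dimension $n$. Use
Proposition 3 and the first, second and fourth rows of the table above. As in
Step 1 of the previous proof, we find that $P_X-P_Y$ lies in the ideal
$a(a^2-4c)\cdot(c,b^3)$. This ideal is zero in degrees $n\le4$. In degree $5$
we get
$$P_X-P_Y=m\,(xy-x^2y^2-x^3y^3+x^4y^4)\,z^5$$
for some $m$. The identity of Libgober and Wood [11] reads
$$\sum_{p,q}(-1)^{p+q}\Bigl(p-\frac n2\Bigr)^2h^{p,q}
=\frac{n}{12}\,c_n+\frac16\,c_1c_{n-1}\text{ .}$$
The right sides agree for $X$ and $Y$, because $c_1=0$ and
$c_n=\sum(-1)^k\dim\HH_k$. The left sides differ by $4m$. Hence $m=0$.

For $n\ge6$, multiply the pair in Theorem 1(i) by $E^{n-6}$.

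\medskip
(ii) The numbers $h^{p,q}$ with $pq=0$ and $p+q\le2$ are preserved by
Proposition 3. Suppose that $p,q\ge1$, and multiply the pair in Theorem 1(i)
by $E^r$. By \eqref{diff}, the difference between the two values of $h^{p,q}$
is a polynomial in $r$ with leading term
$$\frac{8\,r^{p+q-2}}{(p-1)!\,(q-1)!}\text{ .}$$
So it is nonzero for large $r$. Suppose finally that $p=0$ and $q\ge3$, and
multiply the pair in Theorem 1(ii) by $E^r$. By \eqref{forms}, the difference
is $2\binom{r+1}{q-3}$, which is also nonzero for large $r$.
\end{proof}

\noindent\textbf{Remark.} The varieties in Theorem 1 have $h^{0,1}=1$. One
might therefore hope to avoid the phenomenon by twisting Hochschild homology
with line bundles in $\mathrm{Pic}^0$. The following variant shows that this
is not enough.

The fixed locus of $\sigma$ consists of the four $2$-torsion sections, and $g$
permutes them freely. So the fixed locus of $\nu$ on $S\times E$ consists of
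sixteen rational curves. Blowing them up and dividing by $\nu$ gives a
Borcea--Voisin Calabi--Yau threefold $\widetilde Z$ (see [17]). Its cohomology
is the sum of $\coh(S\times E)^\nu$ and two algebraic classes for each curve.
The involution $\iota$ fixes the new classes, and $g$ has trace zero on them.

Step 1 in the proof of Theorem 1(ii) therefore applies to $\widetilde Z$, with
$\Gamma=\Gamma'$ trivial. It gives a Hochschild self-equivalence of
$\widetilde Z\times\widetilde Z$ that intertwines $(g,g)$ with
$(g\iota,g\iota)$. Let $T\subset(\PP^1)^4$ be a general hypersurface of degree
$(2,2,2,2)$ whose equation is invariant under the involution $\rho$ that
negates all four affine coordinates. Then $\rho$ acts freely on $T$ and fixes
its holomorphic $3$-form. By Facts 3 and 5, the ninefolds
$$(\widetilde Z\times\widetilde Z\times T)/(g,g,\rho)\qquad\text{and}\qquad
(\widetilde Z\times\widetilde Z\times T)/(g\iota,g\iota,\rho)$$
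are Hochschild equivalent. They have trivial canonical bundles and
$h^{0,1}=h^{0,2}=0$. The first has $h^{0,3}=3$, and the second has
$h^{0,3}=1$.

\end{document}
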